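\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\epi}{epi}

\begin{document}

\title[The even Pr\'ekopa--Leindler inequality]
{A short proof of the even Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero-Erausquin, Livshyts and Rotem showed that, for even strongly
log-concave functions, the Pr\'ekopa--Leindler inequality remains true with
an inverse Gaussian weight. We deduce their theorem directly from the
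classical Pr\'ekopa--Leindler inequality. Applying the latter on the fibers
$\{x+y=u\}$ of $\RR^n\times\RR^n$ gives midpoint log-concavity up to an error
of fourth order, and subdivision removes the error. The proof uses no
derivatives, smoothing, differential equations or transport maps.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Pr\'ekopa--Leindler inequality \cite{Prekopa1971,Prekopa1973,Leindler}
is one of the basic tools of convex geometry. Given $0\le t\le1$, it concerns
measurable functions $f,g,h:\RR^n\to(-\infty,\infty]$ related by
\begin{equation}\label{eq:hyp}
h((1-t)x+ty)\le(1-t)f(x)+tg(y)\qquad\text{for all }x,y\in\RR^n,
\end{equation}
and its conclusion is
\begin{equation}\label{eq:PL}
\int e^{-h}\ge\left(\int e^{-f}\right)^{1-t}\left(\int e^{-g}\right)^{t}.
\end{equation}
Adding the same convex function to $f$, $g$ and $h$ preserves
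\eqref{eq:hyp}, so a log-concave weight can always be inserted in
\eqref{eq:PL}. Cordero-Erausquin, Livshyts and Rotem discovered that symmetry
and strong convexity allow a log-\emph{convex} weight. The following is the
leading result of their paper \cite[Theorem 1.1]{CLR}, and the only one we
consider here.

\begin{theorem}\label{thm:main}
Fix $c>0$ and $0\le t\le1$. Suppose that the measurable functions
$f,g,h:\RR^n\to(-\infty,\infty]$ satisfy \eqref{eq:hyp}, and that
$f-c|x|^2$ and $g-c|x|^2$ are even and convex. Then
\[
\int e^{-h}e^{\frac c2|x|^2}
\ge
\left(\int e^{-f}e^{\frac c2|x|^2}\right)^{1-t}
\left(\int e^{-g}e^{\frac c2|x|^2}\right)^{t}.
\]
\end{theorem}

The proof in \cite{CLR} is infinitesimal. One joins $f$ to $g$ by
inf-convolutions $f_s$ and shows that
\[
\alpha(s)=\int e^{-f_s}e^{\frac c2|x|^2}
\]
is log-concave. After an approximation by smooth functions with two-sided
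Hessian bounds, the second variation of the Legendre transform reduces
$(\log\alpha)''\le0$ to an improved Brascamp--Lieb inequality for even
functions. That inequality is derived from the usual one \cite{BL1976} by
solving an elliptic equation and using Bochner's identity. It can also be
derived from the usual one by the rotation trick of Brascamp and Lieb
\cite{BL1975}; see \cite[Section 7]{CLR} and the appendix of \cite{CE}.

A second route is implicit in earlier work of Aishwarya and Li. The remark
following \cite[Theorem 1.5]{AL} implies that even strongly log-concave random
vectors $X_0,X_1$ admit a coupling for which the Gaussian relative entropy $D$
satisfies
\[
D((1-t)X_0+tX_1)\le(1-t)D(X_0)+tD(X_1)-t(1-t)\,\mathbb E|X_0-X_1|^2 .
\]
Theorem \ref{thm:main} follows from this by scaling and entropy duality. The
coupling is built from two Brenier maps, and the estimate rests on
Caffarelli's contraction theorem \cite{Caffarelli} and the Gaussian Poincar\'e
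inequality.

The proof given here needs only \eqref{eq:PL} and elementary convexity. We
keep the function $\alpha$ of \cite{CLR}, but we compare its values at
$s-\e$, $s$ and $s+\e$ instead of differentiating it. In Section
\ref{sec:prelim} we see that, for a pair of points $z\pm d$, strong convexity
improves the midpoint inequality by $c|d-a(z)|^2$, where $a$ is an odd vector
field of size $O(\e)$. The weight costs $\frac c2|d|^2$, which may be more than
this gain. With two copies of the inequality the gain nearly covers the cost,
because
\begin{equation}\label{eq:square}
|d|^2-|d-a|^2-|d-b|^2=2\langle a,b\rangle-|d-a-b|^2\le2\langle a,b\rangle
\qquad(a,b,d\in\RR^n).
\end{equation}
In Section \ref{sec:rotation} we use \eqref{eq:PL} to integrate this estimate.
The remainder $\langle a(x),a(y)\rangle$ is odd in $y$ and of size $O(\e^2)$,
so it contributes only $O(\e^4)$, which is too small to affect concavity.

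Taking two copies, fixing $x+y$ and cancelling a cross term by parity are the
ideas of the rotation trick in \cite{BL1975} and \cite[Section 7]{CLR}.
Proposition \ref{prop:rotation} below is a finite-difference counterpart of
that argument. Applying an integral inequality on the fibers of a convolution
is also a familiar step in proofs of Gaussian saturation, where it is usually
credited to Ball; see \cite{NT,Milman} for recent examples. Lemma
\ref{lem:differences} is a variant of Schwarz's classical criterion for
concavity. What appears to be new is Proposition \ref{prop:rotation} and the
resulting proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The constant $c>0$ is fixed from now on. For $\varphi:\RR^n\to(-\infty,\infty]$
we abbreviate
\[
Z(\varphi)=\int_{\RR^n}e^{-\varphi(x)+\frac c2|x|^2}\dd x .
\]
The one inequality that we quote is the case $t=1/2$ of \eqref{eq:PL}, in the
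following form (see \cite{Gardner} for a proof).

\begin{theorem}[Pr\'ekopa--Leindler]\label{thm:PL}
If $A,B,M:\RR^n\to[0,\infty)$ are integrable and
$\sqrt{A(x+d)B(x-d)}\le M(x)$ for all $x,d\in\RR^n$, then
$\sqrt{\int A\int B}\le\int M$.
\end{theorem}

We call $\varphi$ \emph{strongly convex} if $\varphi-c|x|^2$ is convex, that
is, if
\begin{equation}\label{eq:strong}
\varphi((1-\lambda)x+\lambda x')
\le(1-\lambda)\varphi(x)+\lambda\varphi(x')-c\lambda(1-\lambda)|x-x'|^2
\end{equation}
for all $x,x'$ and $0<\lambda<1$. If $\varphi$ attains a finite minimum at
$x$, the left-hand side is at least $\varphi(x)$. Dividing by $\lambda$ and
letting $\lambda\to0$ then gives
\begin{equation}\label{eq:growth}
\varphi(x')\ge\varphi(x)+c|x'-x|^2 .
\end{equation}

\subsection*{Inf-convolution}
Let $K,L$ be origin-symmetric convex bodies contained in the Euclidean ball
$RB_2^n$. Let $f,g$ be even strongly convex functions which are finite and
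continuous on $K$ and $L$ respectively, and equal to $+\infty$ elsewhere. For
$0\le s\le1$ put
\begin{equation}\label{eq:fs}
f_s(z)=\min\bigl\{(1-s)f(x)+sg(y):\ x\in K,\ y\in L,\ (1-s)x+sy=z\bigr\},
\end{equation}
with $\min\emptyset=+\infty$. Thus $f_0=f$ and $f_1=g$. Each $f_s$ is even,
and it is lower semicontinuous by compactness.

\begin{lemma}\label{lem:gain}
For every $0<s<1$ there is an odd Borel map $v:\RR^n\to2RB_2^n$ such that
\begin{equation}\label{eq:gain}
\frac{f_{s+\e}(z+d)+f_{s-\e}(z-d)}2\ge f_s(z)+c|d-\e v(z)|^2
\end{equation}
for all $z,d\in\RR^n$ and $0<\e\le\min(s,1-s)$.
\end{lemma}

\begin{proof}
We use two standard properties of \eqref{eq:fs}. First, $f_s(z)$ is jointly
convex in $(s,z)$. Indeed, its epigraph is the union of the segments joining
the convex sets $\{0\}\times\epi f$ and $\{1\}\times\epi g$, hence is their
convex hull. Second, $f_s$ is strongly convex for every $0\le s\le1$. Indeed,
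if the pairs $(x,y)$ and $(x',y')$ are optimal for $z$ and $z'$, add the
inequalities \eqref{eq:strong} for $f$ and $g$ with weights $1-s$ and $s$, and
use $|z-z'|^2\le(1-s)|x-x'|^2+s|y-y'|^2$.

Now fix $0<s<1$. If $f_s(z)<\infty$, the optimal pair $(x,y)$ is unique by
strict convexity, and we set $v(z)=y-x$. Otherwise we set $v(z)=0$. Uniqueness
makes $v$ odd. To see that $v$ is Borel, add to \eqref{eq:fs} the constraint
that $y-x$ lie in a closed set $E$. The new minimum is again lower
semicontinuous in $z$, and on $\{f_s<\infty\}$ it equals $f_s(z)$ exactly when
$v(z)\in E$.

Fix $z$, and let $q(d)$ be the left-hand side of \eqref{eq:gain}. Joint
convexity gives $q\ge f_s(z)$, which settles the case $f_s(z)=\infty$. In the
other case
\[
z\pm\e v(z)=(1-s\mp\e)x+(s\pm\e)y,
\]
so using $(x,y)$ as a competitor in both terms of $q$ gives
\[
q(\e v(z))\le(1-s)f(x)+sg(y)=f_s(z).
\]
Thus the strongly convex function $q$ attains its minimum $f_s(z)$ at
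$\e v(z)$, and \eqref{eq:gain} is \eqref{eq:growth}.
\end{proof}

\subsection*{Second differences}
The next lemma disposes of errors of fourth order.

\begin{lemma}\label{lem:differences}
Let $\ell:[0,1]\to\RR$ be bounded. Suppose that, for some $C\ge0$,
\[
\Delta(s,\e):=\ell(s+\e)+\ell(s-\e)-2\ell(s)\le C\e^4
\qquad\text{whenever }0<\e\le\min(s,1-s).
\]
Then $\ell(t)\ge(1-t)\ell(0)+t\ell(1)$ for all $0\le t\le1$.
\end{lemma}

\begin{proof}
The identity
\[
\Delta(s,\e)=\Delta\left(s-\tfrac\e2,\tfrac\e2\right)
+2\Delta\left(s,\tfrac\e2\right)+\Delta\left(s+\tfrac\e2,\tfrac\e2\right)
\]
shows that $C$ can be replaced by $C/4$. Iterating, we get $\Delta\le0$.
Subtract an affine function so that $\ell(0)=\ell(1)=0$, and let
$m=\inf\ell\in(-\infty,0]$. For $\e=\min(s,1-s)$ one of the points $s\pm\e$ is
an endpoint, so $2\ell(s)\ge m$ for every $s$. Hence $2m\ge m$, and $m=0$.
\end{proof}

\section{A rotation trick for Pr\'ekopa--Leindler}\label{sec:rotation}

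The following estimate is the main step towards Theorem \ref{thm:main}. It
involves no convexity assumption.

\begin{proposition}\label{prop:rotation}
Let $\varphi_+,\varphi_-,\varphi:\RR^n\to(-\infty,\infty]$ be Borel functions,
bounded below and equal to $+\infty$ outside a bounded set. Assume that
$\varphi$ is even and that, for some odd Borel map $a:\RR^n\to rB_2^n$,
\begin{equation}\label{eq:assumption}
\frac{\varphi_+(z+d)+\varphi_-(z-d)}2\ge\varphi(z)+c|d-a(z)|^2
\qquad\text{for all }z,d\in\RR^n.
\end{equation}
Then
\[
Z(\varphi_+)Z(\varphi_-)\le\cosh(2cr^2)\,Z(\varphi)^2 .
\]
\end{proposition}

\begin{proof}
Let $F$, $G$ and $H$ be the integrands of $Z(\varphi_+)$, $Z(\varphi_-)$ and
$Z(\varphi)$. By the parallelogram identity, \eqref{eq:assumption} reads
\[
\sqrt{F(z+d)G(z-d)}\le H(z)\,e^{\frac c2|d|^2-c|d-a(z)|^2}.
\]
Multiply the cases $z=x$ and $z=y$, with the same $d$, and apply
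\eqref{eq:square}. After regrouping the four factors on the left, we get
\begin{equation}\label{eq:doubled}
\sqrt{F(x+d)G(y-d)\cdot G(x-d)F(y+d)}
\le H(x)H(y)\,e^{2c\langle a(x),a(y)\rangle}.
\end{equation}
Fix $u\in\RR^n$ and take $y=u-x$. The left-hand side of \eqref{eq:doubled}
becomes $\sqrt{A(x+d)B(x-d)}$, where
\[
A(w)=F(w)G(u-w),\qquad B(w)=G(w)F(u-w).
\]
Both $A$ and $B$ have integral $(F*G)(u)$, so Theorem \ref{thm:PL} yields
\[
(F*G)(u)\le\int H(x)H(u-x)\,e^{2c\langle a(x),a(u-x)\rangle}\dd x .
\]
Integrating in $u$, we obtain
\[
Z(\varphi_+)Z(\varphi_-)
\le\iint H(x)H(y)\,e^{2c\langle a(x),a(y)\rangle}\dd x\dd y .
\]
Since $H$ is even and $a$ is odd, the substitution $y\mapsto-y$ only changes
the sign of the exponent. The exponential may therefore be replaced by
$\cosh\bigl(2c\langle a(x),a(y)\rangle\bigr)$, which is at most
$\cosh(2cr^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
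We may assume that $0<t<1$ and $Z(f),Z(g)>0$, the other cases being trivial.
The symmetric convex set $\{f<\infty\}$ then has nonempty interior, its
boundary is a null set, and $f$ is continuous on its interior. This interior is
an increasing union of origin-symmetric convex bodies $K$. Redefining $f$ to be
$+\infty$ outside $K$ preserves all the hypotheses, and the same applies to
$g$. By monotone convergence, it therefore suffices to treat $f$ and $g$ as in
\eqref{eq:fs}.

Put $\alpha(s)=Z(f_s)$. Choose $N$ with $|f|\le N$ on $K$ and $|g|\le N$ on
$L$. Then $f_s\ge-N$ everywhere, $f_s\le N$ on $K\cap L$, and $f_s=+\infty$
outside $RB_2^n$. As $\vol(K\cap L)>0$, the function $\log\alpha$ is bounded on
$[0,1]$.

Let $0<\e\le\min(s,1-s)$. By Lemma \ref{lem:gain}, Proposition
\ref{prop:rotation} applies with $\varphi_\pm=f_{s\pm\e}$, $\varphi=f_s$,
$a=\e v$ and $r=2R\e$. Using $\cosh\theta\le e^{\theta^2/2}$, we find
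\[
\alpha(s+\e)\,\alpha(s-\e)\le\cosh(8cR^2\e^2)\,\alpha(s)^2
\le e^{32c^2R^4\e^4}\alpha(s)^2 .
\]
So $\ell=\log\alpha$ satisfies the assumptions of Lemma \ref{lem:differences}.
Finally, \eqref{eq:hyp} gives $h\le f_t$, and therefore
\[
Z(h)\ge\alpha(t)\ge\alpha(0)^{1-t}\alpha(1)^t=Z(f)^{1-t}Z(g)^t .\qedhere
\]
\end{proof}

\end{document}
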